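\documentclass[10pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}

\title{A polynomial model for the quantum $SO(3)$ representations of the one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Santharoubane proved that the $N$-dimensional quantum $SO(3)$ representations of the mapping class group of the one-holed torus are, up to characters, specializations of one deformation of the action of $SL_2(\mathbb{Z})$ on binary forms of degree $N-1$. We give a short proof. The deformation is defined over $\mathbb{Z}[X^{\pm1}]$ by two product formulas, from which its classical limit can be read directly. It is identified with the quantum representations by showing that the curve operators of the meridian and the longitude are determined by their eigenvalues and the Kauffman relation.
\end{abstract}

\section{Introduction}

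Andersen, Masbaum and Ueno \cite{AMU} conjectured that a pseudo-Anosov mapping class acts with infinite order in the quantum representations of large level. They proved this for the four-holed sphere by exhibiting a homological representation as a limit of quantum ones, and Santharoubane \cite{S} did the same for the one-holed torus. This note gives a simpler proof of Santharoubane's limit theorem.

Let $y$ and $z$ be the meridian and the longitude of the one-holed torus. The Dehn twists along them generate its mapping class group
\[ \Gamma_{1,1}=\langle t_y,t_z \mid t_yt_zt_y=t_zt_yt_z\rangle . \]
Take an odd integer $p$, a primitive $2p$-th root of unity $A_p$ and an integer $0\le c\le \frac{p-3}{2}$. Let $T_c$ be the torus with one banded point colored $2c$. The $SO(3)$-TQFT of \cite{BHMV} gives a complex vector space $V_p(T_c)$ of dimension $\frac{p-1}{2}-c$ and a projective action of $\Gamma_{1,1}$ on it. This action has a linear lift, unique up to a character (see \cite{GM,S}):
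\[ \rho_p^{(c)}:\Gamma_{1,1}\longrightarrow \mathrm{Aut}(V_p(T_c)). \]
We fix $N\ge2$. For odd $p\ge 2N+1$ we put $c_p=\frac{p-1}{2}-N$, so that $\rho_p^{(c_p)}$ has dimension $N$.

The classical counterpart is the representation $h_N$ of $\Gamma_{1,1}$, through $SL_2(\mathbb{Z})$, on homogeneous polynomials $g(u,v)$ of degree $N-1$. Here $t_y$ sends $g$ to $g(u,u+v)$ and $t_z$ sends it to $g(u-v,v)$. Setting $u=1$ and $v=x$, we have for $0\le k\le N-1$
\begin{equation}\label{h}
h_N(t_y)\,x^k=(1+x)^k,\qquad h_N(t_z)\,x^k=x^k(1-x)^{N-1-k}.
\end{equation}

\paragraph{Main theorem (Santharoubane \cite{S}):} There are a representation $\rho:\Gamma_{1,1}\to GL_N(\mathbb{Q}(X))$ independent of $p$ and, for each odd $p\ge 2N+1$ and each $A_p$, a character $\chi_p:\Gamma_{1,1}\to\mathbb{C}^*$, with the following properties.
\begin{itemize}
\item The entries of $\rho$ have no pole at $X=A_p$ or $X=-1$, so evaluation gives complex representations $\rho^{[A_p]}$ and $\rho^{[-1]}$.
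\item $\chi_p\otimes\rho^{[A_p]}\cong\rho_p^{(c_p)}$.
\item $\rho^{[-1]}\cong h_N$.
\end{itemize}

We obtain $\rho$ by replacing the powers in (\ref{h}) with products. Put $q=-X$ and define
\begin{equation}\label{T}
T\,x^k=\prod_{j=1}^{k}(q+q^{2j}x),\qquad
T^*x^k=x^k\prod_{j=1}^{N-1-k}(q^{2j}-qx).
\end{equation}
In the basis $1,x,\dots,x^{N-1}$ these are triangular matrices with powers of $q$ on the diagonal, so they belong to $GL_N(\mathbb{Z}[X^{\pm1}])$. The main theorem follows in a few lines from the next statement.

\paragraph{Theorem 1:} Let $p=2d+1\ge 2N+1$ and $\kappa_p=(-A_p)^{d^2-1}$. In a suitable basis of $V_p(T_{c_p})$, the matrices of $\kappa_p^{-1}\rho_p^{(c_p)}(t_y)$ and $\kappa_p^{-1}\rho_p^{(c_p)}(t_z)$ are the values of $T$ and $T^*$ at $X=A_p$.

\paragraph{} We also recover the application to the conjecture of \cite{AMU}.

\paragraph{Theorem 2 (\cite{S}):} Let $\phi\in\Gamma_{1,1}$ be pseudo-Anosov. Then $\rho_p^{(c_p)}(\phi)$ has infinite order for all large odd $p$ and every choice of $A_p$.

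\paragraph{Remark:} The only earlier proof of the main theorem that we know of is the one in \cite{S}. It starts from the orthogonal basis of Gilmer and Masbaum \cite{GM} and their formula for its Hopf norms, which comes from evaluating a tetrahedral symbol. It then builds the matrix of $t_y$ column by column from the skein relation, takes limits of the coefficients of this recursion, and solves the limiting recursion by induction. We keep from \cite{S} the idea of controlling the twist through the skein relation, and the way of passing from roots of unity to an indeterminate. We need no Hopf pairing, no recoupling coefficient and no computation of a limit. In addition, $\rho$ comes out in closed form and without denominators.

\paragraph{Remark:} Several ingredients have appeared in other settings. Up to a reflection in the antidiagonal and a diagonal change of basis, the matrices (\ref{T}) belong to the family of $q$-Pascal representations of the braid group $B_3$ found by Albeverio and Kosyak \cite{AK}. The second half of the proof of Lemma 1 is the classical reconstruction of a Schwarz matrix from its spectrum, which goes back to Wall \cite{W}; see also \cite{H} and \cite[\S2]{Ty}. Our basis, in which both curve operators are bidiagonal, is modeled on the split bases of Leonard pairs; for the braid relation in that theory see \cite{Cu,NT}. Pairs of operators like ours also occur as nonclassical representations of $U'_q(\mathfrak{so}_3)$, see \cite[\S7]{K}. Finally, Cherednik deformed generalized Verlinde algebras and their modular group action to generic $q$, using rigid modules over the double affine Hecke algebra \cite{Ch}. The proof below does not rely on any of these results.

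\section{Background on $SO(3)$-TQFT}

\subsection{Notation}

Until Theorem 1 is proved, we fix $p=2d+1\ge 2N+1$ and write $A=A_p$, $c=c_p=d-N$ and $\rho_p=\rho_p^{(c)}$. We specialize $q$ to $-A$, so that $q$ and $q^2$ both have order $p$. Put
\[ \{n\}=q^n-q^{-n},\qquad \theta_k=q^{2k+1}+q^{-2k-1}. \]
We have
\begin{equation}\label{theta}
\theta_k\pm\theta_l=(q^{k-l}\pm q^{l-k})(q^{k+l+1}\pm q^{-k-l-1}).
\end{equation}
Since $p$ is odd, $\theta_k+\theta_l$ is never zero. Since $p>2N-1$, the numbers $\theta_0,\dots,\theta_{N-1}$ are distinct. We may therefore fix a polynomial $f$ such that
\[ f(\theta_k)=q^{k(k+1)}\qquad(0\le k\le N-1). \]

\subsection{Curve operators}

A simple closed curve $\gamma$ on the one-holed torus, colored $1$, defines an endomorphism $Z_p(\gamma)$ of $V_p(T_c)$. We use only the following standard features of the skein-theoretic construction \cite{BHMV}; see also \cite[\S\S2, 4]{GM} and \cite[\S2]{S}.
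\begin{itemize}
\item[(a)] $V_p(T_c)$ has a basis $L_{c,0},\dots,L_{c,N-1}$, where $L_{c,n}$ is the lollipop graph in the solid torus with loop colored $j=c+n$. This vector is an eigenvector of $Z_p(y)$ with eigenvalue $\lambda_j=-A^{2j+2}-A^{-2j-2}$, and of $\rho_p(t_y)$ with eigenvalue $\mu_j=(-A)^{j(j+2)}$. The last condition fixes the linear lift.
\item[(b)] $\rho_p(\phi)Z_p(\gamma)\rho_p(\phi)^{-1}=Z_p(\phi(\gamma))$ for all $\phi\in\Gamma_{1,1}$.
\item[(c)] The Kauffman relation at the single crossing of $y$ and $z$ gives
\begin{align*}
Z_p(y)Z_p(z)&=A\,Z_p(t_y(z))+A^{-1}Z_p(t_y^{-1}(z)),\\
Z_p(z)Z_p(y)&=A^{-1}Z_p(t_y(z))+A\,Z_p(t_y^{-1}(z)).
\end{align*}
\end{itemize}

Let us restate these facts in terms of
\[ \mathbf{Y}=-Z_p(y),\qquad \mathbf{Z}=-Z_p(z),\qquad \mathbf{T}=\kappa_p^{-1}\rho_p(t_y),\qquad \mathbf{T}^*=\kappa_p^{-1}\rho_p(t_z). \]
Count the colors downward, writing $j=d-1-k$ with $0\le k\le N-1$. As $2d\equiv-1 \pmod p$,
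\[ 2j+2\equiv-(2k+1),\qquad j(j+2)=(d-k)^2-1\equiv d^2-1+k(k+1)\pmod p. \]
So (a) says that $\mathbf{Y}$ has eigenvalues $\theta_0,\dots,\theta_{N-1}$ and that $\mathbf{T}=f(\mathbf{Y})$. The mapping class $t_yt_z$ takes $y$ to $z$ and conjugates $t_y$ to $t_z$. Hence, by (b), $\mathbf{Z}$ has the same eigenvalues as $\mathbf{Y}$, and
\begin{equation}\label{f}
\mathbf{T}=f(\mathbf{Y}),\qquad \mathbf{T}^*=f(\mathbf{Z}).
\end{equation}
Finally, by (b) and (c), the triple $(\mathbf{Y},\mathbf{Z},\mathbf{T})$ is a solution of the equations
\begin{equation}\label{K}
YZ=q\,TZT^{-1}+q^{-1}\,T^{-1}ZT,\qquad ZY=q^{-1}\,TZT^{-1}+q\,T^{-1}ZT.
\end{equation}

\section{The polynomial model}

\subsection{Proof of Theorem 1}

The first lemma shows that (\ref{K}) and the eigenvalues determine the pair $(Y,Z)$. The second produces solutions of (\ref{K}) on polynomials.

\paragraph{Lemma 1.} Let $Y,Z,T$ be endomorphisms of an $N$-dimensional complex vector space, with $T$ invertible and commuting with $Y$. Suppose that (\ref{K}) holds and that both $Y$ and $Z$ have eigenvalues $\theta_0,\dots,\theta_{N-1}$. Then there is a basis in which the matrices of $Y$ and $Z$ depend only on $q$ and $N$.

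\subparagraph{Proof:} Choose a basis in which $Y=\mathrm{diag}(\theta_0,\dots,\theta_{N-1})$. The $\theta_k$ being distinct, $T$ is diagonal too. Suppose that $Z_{k,l}\ne0$ and put $r=T_{k,k}/T_{l,l}$. The $(k,l)$ entries of (\ref{K}) give
\[ \theta_k=qr+(qr)^{-1},\qquad \theta_l=q^{-1}r+(q^{-1}r)^{-1}. \]
Thus $qr=q^{\pm(2k+1)}$ and $q^{-1}r=q^{\pm(2l+1)}$, with independent signs. Dividing, we find that $k-l$ or $k+l+1$ is congruent to $\pm1$ modulo $p$. Both integers have absolute value at most $2N-1\le p-2$, so $|k-l|=1$ or $k=l=0$. In other words, $Z$ is tridiagonal and its diagonal is $(a,0,\dots,0)$ for some $a$.

Put $b_k=Z_{k-1,k}Z_{k,k-1}$ for $1\le k\le N-1$. Let $P_k(s)$ be the characteristic polynomial of the matrix obtained from $Z$ by replacing $a$ with $0$ and deleting the first $k$ rows and columns. Then $P_N=1$, $P_{N-1}=s$, and expansion along the first row gives
\begin{equation}\label{rec}
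P_{k-1}=sP_k-b_kP_{k+1}\quad(1\le k\le N-1),\qquad P:=\prod_{k=0}^{N-1}(s-\theta_k)=P_0-aP_1 .
\end{equation}
Each $P_k$ is monic of degree $N-k$, and is even or odd according to the parity of $N-k$. So $P_0$ and $-aP_1$ are, in some order, the even and odd parts of $P$. They have no common root, because $P(s)=P(-s)=0$ would contradict $\theta_k+\theta_l\ne0$. In particular $a\ne0$. Also $b_k\neq0$, since otherwise a root of $P_k$ would be a root of $P_{k-1},\dots,P_0$ by (\ref{rec}).

It follows that $P$ determines $P_0$, $a$ and $P_1$. The identity $b_kP_{k+1}=sP_k-P_{k-1}$ then determines $b_k$ and $P_{k+1}$ for $k=1,\dots,N-1$ in turn. Rescale the basis so that $Z_{k,k-1}=1$ for $1\le k\le N-1$. The other nonzero entries of $Z$ are then $Z_{0,0}=a$ and $Z_{k-1,k}=b_k$, which depend only on $P$. $\square$

\paragraph{} For all $k\ge0$ put $F_k=\prod_{j=1}^k(q+q^{2j}x)$, a polynomial with leading term $q^{k(k+1)}x^k$. Define three operators on the whole of $\mathbb{C}[x]$ by
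\[ Tx^k=F_k,\qquad Yx^k=\theta_kx^k+\{2k\}x^{k-1},\qquad Mx^k=x^{k+1}. \]
The operator $T$ is invertible and extends the one in (\ref{T}). Put $M_+=TMT^{-1}$ and $M_-=T^{-1}MT$.

\paragraph{Lemma 2.} We have
\begin{equation}\label{M}
M_+x^k=q^{2k+2}x^{k+1}+q^{2k+1}x^k,\qquad M_-x^k=q^{-2k-2}x^{k+1}-q^{-2k-1}x^k .
\end{equation}
Moreover $T$ commutes with $Y$, and (\ref{K}) holds for every linear combination $Z$ of $M_+$ and $M_-$.

\subparagraph{Proof:} Splitting off the first or the last factor of $F_{k+1}$ gives
\[ F_{k+1}(x)=(q+q^2x)\,F_k(q^2x)=(q+q^{2k+2}x)\,F_k(x). \]
Since $M_+F_k=F_{k+1}$, the first expression shows that $M_+g(x)=(q+q^2x)g(q^2x)$ for every polynomial $g$. The second one reads $xF_k=q^{-2k-2}F_{k+1}-q^{-2k-1}F_k$, and applying $T^{-1}$ gives $M_-x^k$. This proves (\ref{M}). Evaluating on $x^k$, we deduce
\begin{equation}\label{KM}
YM=qM_++q^{-1}M_-,\qquad MY=q^{-1}M_++qM_- .
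\end{equation}

By (\ref{M}) we have $M_-g(x)=q^{-2}(x-q)g(q^{-2}x)$, so $M_-F_k=q^{-2}(x^2-q^2)F_{k-1}$ for $k\ge1$. The second identity of (\ref{KM}), applied to $F_k$, therefore gives
\begin{align*}
x\cdot YTx^k&=q^{-1}\bigl((q+q^{2k}x)(q+q^{2k+2}x)+x^2-q^2\bigr)F_{k-1}\\
&=x\bigl(\theta_k(q+q^{2k}x)+\{2k\}\bigr)F_{k-1}\;=\;x\cdot TYx^k .
\end{align*}
As $YT1=\theta_0=TY1$, the operators $T$ and $Y$ commute.

Now (\ref{KM}) says that (\ref{K}) holds for $Z=M$. Conjugating by $T^{\pm1}$ shows that it holds for $Z=M_\pm$, and the equations (\ref{K}) are linear in $Z$. $\square$

\paragraph{End of the proof.} Restrict $T$ and $Y$ to the space $E$ of polynomials of degree at most $N-1$. There they are commuting triangular matrices, with diagonal entries $q^{k(k+1)}$ and $\theta_k$. Since the $\theta_k$ are distinct, $T$ is a polynomial in $Y$, and comparing diagonals gives $T=f(Y)$.

Let $S$ be the automorphism $g(x)\mapsto x^{N-1}g(-1/x)$ of $E$, and put $Z=SYS^{-1}$. For $k+m=N-1$ we have $S^{-1}x^k=(-1)^mx^m$. Hence
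\[ STS^{-1}x^k=(-1)^mx^{N-1}F_m(-1/x)=T^*x^k, \]
so that $T^*=f(Z)$. In the same way, and then using (\ref{M}),
\begin{equation}\label{Z}
Zx^k=\theta_mx^k-\{2m\}x^{k+1}=\bigl(q^{-2N}M_+-q^{2N}M_-\bigr)x^k .
\end{equation}
By Lemma 2, the triple $(Y,Z,T)$ on $E$ satisfies the hypotheses of Lemma 1. By Section 2, so does $(\mathbf{Y},\mathbf{Z},\mathbf{T})$. Thus some isomorphism $V_p(T_c)\to E$ carries $\mathbf{Y}$ to $Y$ and $\mathbf{Z}$ to $Z$. By (\ref{f}), it carries $\mathbf{T}$ to $f(Y)=T$ and $\mathbf{T}^*$ to $f(Z)=T^*$. This proves Theorem 1. $\square$

\subsection{Proof of the main theorem}

Let $q=-X$ be an indeterminate again. The entries of $TT^*T-T^*TT^*$ are Laurent polynomials in $X$. By Theorem 1 they vanish at the infinitely many points $A_p$, so they are zero. Hence $\rho(t_y)=T$ and $\rho(t_z)=T^*$ define a representation
\[ \rho:\Gamma_{1,1}\longrightarrow GL_N(\mathbb{Z}[X^{\pm1}])\subset GL_N(\mathbb{Q}(X)), \]
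which can be evaluated at every nonzero complex number. Let $\chi_p$ be the character sending both $t_y$ and $t_z$ to $\kappa_p$. Theorem 1 says that $\chi_p\otimes\rho^{[A_p]}\cong\rho_p^{(c_p)}$. At $X=-1$ we have $q=1$ and (\ref{T}) becomes (\ref{h}), so $\rho^{[-1]}=h_N$. $\square$

\paragraph{Remark:} Theorem 1 of \cite{S} states the result in the Gilmer--Masbaum basis, defined by $Q'_0=L_{c,0}$ and $Q'_{n+1}=\{n+1\}^{-1}(Z_p(z)-\lambda_{c+n})Q'_n$. This form also follows from the model. With $q=-X$, and with $Z$ given by (\ref{Z}), put
\[ G_0=\sum_{k=0}^{N-1}x^k\prod_{j=0}^{k-1}\frac{\theta_{N-1}-\theta_j}{\{2j+2\}},\qquad
G_{n+1}=\frac{\theta_{N-1-n}-Z}{\{n+1\}}\,G_n\quad(0\le n\le N-2). \]
No denominator vanishes at $X=A_p$, and $YG_0=\theta_{N-1}G_0$. So a scalar multiple of the isomorphism $V_p(T_c)\to E$ sends each $Q'_n$ to the value of $G_n$ at $X=A_p$.

At $q=1$, the differences $\theta_k-\theta_l$ vanish to second order by (\ref{theta}), while $\{i\}/\{j\}$ takes the value $i/j$. There $G_0$ equals $1$, and the operator defining $G_{n+1}$ becomes $x^k\mapsto\frac{2(N-1-k)}{n+1}x^{k+1}$. Thus $G_n$ takes the value $2^n\binom{N-1}{n}x^n$.

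The matrix $C$ with columns $G_n$ is therefore regular and invertible at $X=A_p$ and at $X=-1$. Consider $q^{-N(N-1)}C^{-1}TC$ and $q^{-N(N-1)}C^{-1}T^*C$, which do not depend on $p$. Since $\mu_c=\kappa_p(-A_p)^{N(N-1)}$, their values at $X=A_p$ are the matrices of $\mu_c^{-1}\rho_p(t_y)$ and $\mu_c^{-1}\rho_p(t_z)$ in the basis $(Q'_n)$. Their values at $X=-1$ are the matrices of $h_N(t_y)$ and $h_N(t_z)$ in the basis $\frac{2^n}{n!\,(N-1-n)!}\,u^{N-1-n}v^n$. This is the statement in \cite{S}.

\subsection{Proof of Theorem 2}

We follow the argument of \cite{AMU,S}. The image of $\phi$ in $SL_2(\mathbb{Z})$ has an eigenvalue $\lambda$ with $|\lambda|>1$, and $\lambda^{N-1}$ is an eigenvalue of $h_N(\phi)=\rho^{[-1]}(\phi)$. By continuity, for all $A$ near $-1$ the matrix $\rho^{[A]}(\phi)$ has an eigenvalue of modulus greater than $1$, and hence has infinite order. For large odd $p$ this applies to the primitive $2p$-th root of unity $A_p=-e^{2i\pi/p}$. Any other choice of $A_p$ gives a Galois conjugate matrix, which also has infinite order. Multiplying by the root of unity $\chi_p(\phi)$ preserves this property, so $\rho_p^{(c_p)}(\phi)$ has infinite order. $\square$

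\end{document}
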